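\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\I{{\mathbb I}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\bm{{\bf m}}
\def\vol{{\rm vol}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\par\smallskip\noindent}

\begin{document}
\title{Density functions of saturated filtrations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and Truong attach a density function to each filtration of a standard
graded domain by homogeneous ideals. They conjecture in \cite{DT} that after
saturation this function is continuous, and is continuously differentiable
outside a finite set. We prove their conjecture over an arbitrary field. There
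is at most one exceptional point, and away from it the derivative is locally
Lipschitz. We also prove a converse, which determines all the functions that
occur, and we identify the standard graded algebras for which the conjecture
remains true. Finally, the same regularity holds in all directions of the
N\'eron--Severi space for the volume of line bundles twisted by any graded
sequence of ideals.
\end{abstract}
\maketitle

\section{Introduction}
The volume of a line bundle $L$ on a projective variety $X$ of dimension $r$ is
the number
\[ \vol(L)=\lim_{n\to\infty}\frac{r!\,h^0(X,L^n)}{n^r}.\]
Although the section ring of $L$ need not be finitely generated, the volume
varies regularly with $L$.
\begin{thm}[Boucksom--Favre--Jonsson \cite{BFJ}, Lazarsfeld--Musta\c t\u a \cite{LM}]
On a complex projective variety $X$, the volume is a continuously
differentiable function on the big cone of $N^1(X)_\R$.
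\end{thm}
Cutkosky extended this to arbitrary fields \cite{Cut15}, and Cao and Tosatti
showed that on a projective manifold the derivative is locally Lipschitz
\cite{CT}. It matters here that the linear series are complete. K\"uronya,
Lozovanu and Maclean showed that essentially any continuous, homogeneous,
log-concave function is the volume function of an incomplete multigraded
series \cite{KLM}.

Between these two situations lie the linear series cut out by graded families
of ideals. In commutative algebra their volumes are called density functions.
Let $R$ be a standard graded algebra of dimension $d\geq 2$ over a field $k$,
with irrelevant ideal $\m$ and multiplicity $e$.
\begin{defn}
A {\bf graded family} in $R$ is a sequence $\I=(I_n)_{n\geq0}$ of homogeneous
ideals with $I_0=R$ and $I_aI_b\subset I_{a+b}$. It is a {\bf filtration} if it
is decreasing. Its {\bf density function} and {\bf Waldschmidt constant} are
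\[ f_\I(x)=\limsup_{n\to\infty}\frac{d!\,\dim_k (I_n)_{\lfloor xn\rfloor}}{n^{d-1}},
\qquad \alpha_\I=\inf\Big\{\frac mn \;\Big|\; n\geq1,\ (I_n)_m\neq0\Big\}.\]
Its {\bf saturation} with respect to a homogeneous ideal $J\subset\m$ is the
graded family $(I_n:J^\infty)_{n\geq0}$.
\end{defn}
Das, Roy and Trivedi studied these functions for Noetherian filtrations and
their saturations, in connection with the epsilon multiplicity \cite{DRT}. Das
and Truong \cite{DT} treat arbitrary filtrations in a domain over an
algebraically closed field. They show that away from $\alpha_\I$ the function
$f_\I$ is a limit and is continuous. It can however jump at $\alpha_\I$, and it
can have a dense set of corners. They expect saturation to remove both defects.
\begin{conj}[{\cite[Conjecture 1.1]{DT}}]
Let $R$ be a standard graded domain over an algebraically closed field. For any
filtration of nonzero ideals and any homogeneous ideal $J\subset\m$, the
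density function of the saturation is continuous on $\R$ and is continuously
differentiable outside a finite set.
\end{conj}
They prove this in three cases: when $R$ is a polynomial ring, using generic
initial ideals; when the filtration is Noetherian, using the differentiability
of the volume on a blow-up; and when $d=2$. In general there are no generic
initial ideals, and no single blow-up makes all the ideals invertible. Our first
result settles the conjecture in a stronger form.
\begin{thm}\label{main}
Let $R$ be a standard graded domain of dimension $d\geq2$ over any field, let
$\I$ be a graded family with $I_1\neq0$, and let $J\subset\m$ be a homogeneous
ideal. Let $f$ and $\alpha$ be the density function and Waldschmidt constant of
the saturation of $\I$ with respect to $J$. Then
\begin{enumerate}
\item the upper limit defining $f(x)$ is a limit for every $x\in\R$;
\item $f$ is locally Lipschitz on $\R$;
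\item $f$ is differentiable on $\R\setminus\{\alpha\}$, with locally Lipschitz
derivative.
\end{enumerate}
\end{thm}
We deduce this from a complete description of the functions that occur. Say
that $\I$ has {\it depth at least $t$} if ${\rm depth}\,R/I_n\geq t$ for all $n$,
the zero module having infinite depth. Every saturation has depth at least $1$.
\begin{defn}
A {\bf profile} is a pair $(\alpha,g)$, where $\alpha\geq0$ and
$g:(\alpha,\infty)\to\R$ is a concave function with $x-\alpha\leq g(x)\leq x$.
For $1\leq t\leq d-1$ and $q=d-1-t$ we put
\[ \Phi_{t,\alpha,g}(x)=\frac{d!}{q!\,(t-1)!}\int_\alpha^x(x-y)^{t-1}g(y)^q\,dy
\quad\mbox{if } x>\alpha,\]
and $\Phi_{t,\alpha,g}(x)=0$ if $x\leq\alpha$.
\end{defn}
\begin{thm}\label{char}
Let $R$ be a standard graded domain and let $1\leq t\leq d-1$.
\begin{enumerate}
\item If $\I$ is a graded family of depth at least $t$ with $I_1\neq0$, then
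$f_\I=e\,\Phi_{t,\alpha,g}$ for a profile $(\alpha,g)$ with $\alpha=\alpha_\I$.
\item Suppose that $k$ is infinite, and that either $t=1$ or $R$ is
Cohen--Macaulay. Then for every profile, $e\,\Phi_{t,\alpha,g}$ is the density
function of a filtration of $R$ of depth at least $t$.
\end{enumerate}
\end{thm}
This is an asymptotic counterpart, for graded families, of the description of
Hilbert functions of saturated ideals by their first differences \cite{GMR}. It
shows that Theorem \ref{main} is optimal: the corner at $\alpha$ does occur,
and for $d\geq3$ the second derivative can fail to exist on a dense subset of
$(\alpha,\infty)$.

We can also say exactly how far the hypothesis that $R$ is a domain may be
weakened. The condition is the one found by Cutkosky for the existence of
asymptotic multiplicities \cite{Cut14}.
\begin{thm}\label{rings}
Let $R$ be a standard graded algebra of dimension $d\geq3$ over an infinite
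field, and let $\p_1,\ldots,\p_s$ be its primes with $\dim R/\p_i=d$.
\begin{enumerate}
\item If every $R_{\p_i}$ is a field, then the density function of any
saturation of any filtration is locally Lipschitz, and has a locally Lipschitz
derivative outside a set of at most $s$ points.
\item Otherwise, there is a filtration whose saturation with respect to $\m$ has
a density function that is not differentiable at any rational point of $(1,2)$.
\end{enumerate}
\end{thm}
Lastly, the regularity is not special to the direction of the hyperplane class.
\begin{thm}\label{global}
Let $X$ be a projective variety of dimension $r\geq1$ over any field. Let
$(\fa_n)_{n\geq0}$ be nonzero coherent ideal sheaves with $\fa_0=\mathcal O_X$ and
$\fa_a\fa_b\subset\fa_{a+b}$. There is a locally Lipschitz function $V$ on
$N^1(X)_\R$ such that
\[ \lim_{n\to\infty}\frac{r!\,h^0(X,L_n\otimes\fa_n)}{n^r}=V(\xi)\]
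for all line bundles $L_n$ with $[L_n]/n\to\xi$. The set $\{V>0\}$ is open and
convex, and on it $V$ is differentiable with locally Lipschitz derivative. If
$r\geq2$ and $H$ is very ample, then $(\partial_HV)^{1/(r-1)}$ is concave on
this set.
\end{thm}
The proofs rest on one observation. The generic linear form, defined over a
purely transcendental extension of $k$, is a non-zero-divisor modulo all the
saturated ideals at once, and its zero locus is integral. The derivative of the
density function is therefore itself the volume of a graded linear series on a
variety, and the Brunn--Minkowski inequality applies to it. Differentiating a
volume by restricting to a general divisor is the method of \cite{LM} for
complete series. For polynomial rings, \cite{DT} already expresses the density
function as the integral of a density function in one fewer variable.

\section{Conventions and two elementary lemmas.}
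A variety is an integral scheme, separated and of finite type over a field. It
need not be geometrically integral. For a function $a$ on $\Z$ we write
$\nabla a(m)=a(m)-a(m-1)$.

Given sections $s_0,\ldots,s_N$ of a line bundle, or elements of $R_1$, their
{\it generic combination} is $s=\sum u_is_i$. It is defined over the field
$K=k(u_0,\ldots,u_N)$ of rational functions in new variables $u_i$.
\begin{lemma}\label{generic}
\begin{enumerate}
\item Let $M$ be a finite graded $R$-module of positive depth, and let the $s_i$
span $R_1$. Then $s$ is a non-zero-divisor on $M_K$.
\item Let $X$ be a projective variety of dimension $r\geq1$, and let the $s_i$
define a closed embedding of $X$. Then $s$ is a non-zero-divisor on
$\mathcal F_K$ for every coherent sheaf $\mathcal F$ on $X$. Its zero scheme
$Y\subset X_K$ is a variety of dimension $r-1$.
\end{enumerate}
\end{lemma}
\pf{Lemma \ref{generic}}
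A domain remains a domain after a purely transcendental extension of the ground
field. By flat base change, the associated primes of $M_K$ are therefore the
ideals $\p R_K$ with $\p\in{\rm Ass}\,M$. The $u_i$ are linearly independent
over $k$, so $s\in\p R_K$ only if all the $s_i$ lie in $\p$. This means that
$\p=\m$, which is not associated to $M$. The argument for $\mathcal F$ is the
same, since the $s_i$ have no common zero.

The subscheme of $X\times\mathbb A^{N+1}$ defined by $\sum u_is_i=0$ is a vector
bundle over $X$, so it is integral. The scheme $Y$ is its fibre over the generic
point of $\mathbb A^{N+1}$. As a hyperplane section of $X_K$, this fibre is
nonempty of dimension $r-1$. A nonempty generic fibre of an integral scheme is
integral, and Lemma \ref{generic} is proved.

\medskip
The second lemma recovers a function from its differences.
\begin{lemma}\label{sum}
Let $t\geq1$ and $q\geq0$. Let $a_n:\Z\to\R$ be functions vanishing on the
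negative integers. Suppose that $|\nabla^ta_n(m)|\leq C(m+1)^q$ for all $n$ and
all $m\geq0$, and that $n^{-q}\,\nabla^ta_n(\lfloor yn\rfloor)\to\phi(y)$ for
almost all $y>0$. If $m_n/n\to x$, then
\[ \frac{a_n(m_n)}{n^{q+t}}\longrightarrow
\frac1{(t-1)!}\int_0^{\max(x,0)}(x-y)^{t-1}\phi(y)\,dy.\]
\end{lemma}
\pf{Lemma \ref{sum}}
For $m\geq0$ we have
\[ a_n(m)=\sum_{j=0}^m\binom{m-j+t-1}{t-1}\nabla^ta_n(j).\]
Put $j=\lfloor yn\rfloor$, write the sum as $n$ times an integral over
$0\leq y<(m+1)/n$, and apply dominated convergence. This gives Lemma \ref{sum}.

\section{Multigraded series and their convex bodies.}
We need the concavity of volumes of multigraded series over the field $K$, which
is not algebraically closed and may be imperfect. The method is that of
\cite{LM} and \cite{KK}, and residue fields of degree greater than one were
treated in \cite{Cut14}. We give the proof in the form required here.

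Let $Y$ be a projective variety of dimension $q\geq0$ over a field $K$, and let
$H_1,\ldots,H_\rho$ be line bundles on $Y$. For $\bm\in\Z^\rho$ put
$H^\bm=\bigotimes H_i^{m_i}$. We denote the standard basis of $\Z^\rho$ by
$\epsilon_1,\ldots,\epsilon_\rho$.
\begin{defn}
An {\bf admissible series} on $Y$ is a family of subspaces
$W_{n,\bm}\subset H^0(Y,H^\bm)$, for $n\geq0$ and $\bm\in\Z^\rho$, such that
\begin{enumerate}
\item $W_{n,\bm}\cdot W_{n',\bm'}\subset W_{n+n',\bm+\bm'}$;
\item each $W_{0,\epsilon_i}$ defines a closed embedding of $Y$;
\item $W_{1,\bm}\neq0$ for some $\bm$.
\end{enumerate}
Its {\bf support} $U$ is the interior of the closure of
$\{\bm/n\mid n\geq1,\ W_{n,\bm}\neq0\}$ in $\R^\rho$.
\end{defn}
Since $Y$ is integral, this closure is convex and stable under adding
$\R_{\geq0}^\rho$. In particular it equals $\overline U$.
\begin{prop}\label{concave}
For any admissible series there is a function $w:U\to(0,\infty)$ such that
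\[ \frac{q!\,\dim_KW_{n,\bm_n}}{n^q}\longrightarrow w(\xi)
\qquad\mbox{whenever } \bm_n/n\to\xi\in U.\]
If $q\geq1$ then $w^{1/q}$ is concave, and if $q=0$ then $w$ is constant. In
both cases $w$ is locally Lipschitz.
\end{prop}
We use the following result on semigroups.
\begin{lemma}[{\cite[Theorem 1.6]{KK}}]\label{KK}
Let $\Gamma\subset\Z^N$ be a semigroup which generates $\Z^N$ as a group, and let
$C$ be the closed convex cone that it spans. Let $C'$ be a closed strongly convex
cone such that $C'\setminus\{0\}$ lies in the interior of $C$. Then all but
finitely many points of $C'\cap\Z^N$ belong to $\Gamma$.
\end{lemma}
\pf{Proposition \ref{concave}}
Choose a regular closed point $p\in Y$ and put $\ell=[K(p):K]$. A regular system
of parameters at $p$ defines, by successive orders of vanishing, a surjective
valuation $\nu:K(Y)^*\to\Z^q$ with residue field $K(p)$. Here $\Z^q$ is ordered
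lexicographically. Trivialise each $H_i$ near $p$ by a section in
$W_{0,\epsilon_i}$, so that all the $W_{n,\bm}$ become subspaces of $K(Y)$. Put
$\Gamma_{n,\bm}=\nu(W_{n,\bm}\setminus0)$.

By condition (2), the union of the spaces $W_{0,c\epsilon_1}$ contains the
coordinate ring of an affine neighbourhood of $p$. Hence for some $c$ there are
$v_1,\ldots,v_\ell\in W_{0,c\epsilon_1}$ whose residues form a basis of $K(p)$.
If functions $y_j$ have distinct valuations, the products $v_iy_j$ are linearly
independent over $K$. On the other hand, each graded piece of the filtration
of $W_{n,\bm}$ by $\nu$ has dimension at most $\ell$. Therefore
\begin{equation}\label{count}
\ell\,\#\Gamma_{n,\bm-c\epsilon_1}\leq\dim_KW_{n,\bm}\leq\ell\,\#\Gamma_{n,\bm}.
\end{equation}

Consider the semigroup
\[ \Gamma=\{(n,\bm,\gamma)\mid\gamma\in\Gamma_{n,\bm}\}\subset\Z^{1+\rho+q}.\]
Every rational function on $Y$ is a quotient of two elements of some
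$W_{0,j\epsilon_1}$, so the group generated by $\Gamma$ contains $\{0\}\times\Z^q$.
By (2) and (3) it is all of $\Z^{1+\rho+q}$. Let $\Delta\subset\R^\rho\times\R^q$
be the slice at $n=1$ of the closed cone spanned by $\Gamma$. It is the closure
of the set of points $(\bm/n,\gamma/n)$ with $n\geq1$ and $\gamma\in\Gamma_{n,\bm}$.
Its interior projects onto $U$. Thus, for $\xi\in U$, the fibre $\Delta_\xi$
meets the interior of $\Delta$, and by convexity the whole interior of
$\Delta_\xi$ lies in the interior of $\Delta$.

Suppose that $\bm_n/n\to\xi\in U$, and let $Q$ be a convex body in the interior
of $\Delta_\xi$. For a small closed ball $B$ around $\xi$, the set $B\times Q$
lies in the interior of $\Delta$. By Lemma \ref{KK} we have
$nQ\cap\Z^q\subset\Gamma_{n,\bm_n}$ for large $n$. Letting $Q$ grow, we obtain
\[ \liminf_n n^{-q}\,\#\Gamma_{n,\bm_n}\geq\vol(\Delta_\xi).\]
The left side is finite, because $h^0(Y,H^{\bm_n})=O(n^q)$. A convex set with
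nonempty interior and finite volume is bounded, so $\Delta_\xi$ is compact.
(Deducing boundedness from a growth bound is the principle of
\cite[Theorem 1.18]{KK} and \cite[Proposition 2]{Mac}.)

Let $O$ be a bounded open convex neighbourhood of $\Delta_\xi$. We claim that
$\Delta_{\xi'}\subset O$ for all $\xi'$ near $\xi$. If not, join a fixed point of
$\{\xi\}\times\Delta_\xi$ to the offending points by segments. This produces points
$(\xi_j,z_j)\in\Delta$ with $\xi_j\to\xi$ and $z_j\in\partial O$. A limit point
of the $z_j$ would lie in $\Delta_\xi\cap\partial O$, which is empty. Hence
$\Gamma_{n,\bm_n}\subset nO$ for large $n$. Letting $O$ shrink, we conclude that
\[ n^{-q}\,\#\Gamma_{n,\bm_n}\longrightarrow\vol(\Delta_\xi).\]
The same holds for the sequence $\bm_n-c\epsilon_1$. By (\ref{count}) we may
take $w(\xi)=q!\,\ell\,\vol(\Delta_\xi)$. For $q=0$ this is the constant $\ell$.
For $q\geq1$ the concavity of $w^{1/q}$ is the Brunn--Minkowski inequality. A
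concave function on an open convex set is locally Lipschitz, so Proposition
\ref{concave} is proved.

\section{The profile of a graded family.}
We now prove the first half of Theorem \ref{char}, with a slightly stronger
convergence statement.
\begin{prop}\label{profile}
Let $R$ be a domain, let $1\leq t\leq d-1$, and let $\I$ be a graded family of
depth at least $t$ with $I_1\neq0$. There is a profile $(\alpha,g)$ with
$\alpha=\alpha_\I$ such that
\[ \frac{d!\,\dim_k(I_n)_{m_n}}{n^{d-1}}\longrightarrow e\,\Phi_{t,\alpha,g}(x)
\qquad\mbox{whenever } m_n/n\to x\in\R.\]
\end{prop}
\pf{Proposition \ref{profile}}
Put $q=d-1-t$ and $h_n(m)=\dim_k(I_n)_m$. Extend the ground field and divide by
the generic linear form, $t$ times in succession. We obtain a standard graded
algebra $S$ over a field $K$, which does not depend on $n$. By Lemma
\ref{generic}(2), $Y={\rm Proj}\,S$ is a variety of dimension $q$ and degree $e$.
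Moreover there is an $m_0$ such that for $m\geq m_0$ we have
\[ S_m=H^0(Y,\mathcal O(m)),\qquad \dim_KS_m=\nabla^t\dim_kR_m.\]
Depth is unchanged by a field extension, and it drops by one on dividing by a
non-zero-divisor. By Lemma \ref{generic}(1), our $t$ linear forms are therefore a
regular sequence on $(R/I_n)_K$ whenever this module is nonzero. So for all $n$
and $m$,
\[ \dim_K(S/I_nS)_m=\nabla^t\dim_k(R/I_n)_m.\]
Let $W_{n,m}$ be the image of $(I_nS)_m$ in $H^0(Y,\mathcal O(m))$. Subtracting
the two equalities gives
\begin{equation}\label{diff}
\nabla^th_n(m)=\dim_KW_{n,m}\qquad(n\geq0,\ m\geq m_0).
\end{equation}
For $0\leq m<m_0$ the left side is bounded independently of $n$. Thus
$|\nabla^th_n(m)|\leq C(m+1)^q$ for all $n$ and all $m\geq0$.

The Hilbert polynomial of the nonzero ideal $I_1$ has degree $d-1\geq t$, so
(\ref{diff}) shows that $W_{1,m}\neq0$ for large $m$. Hence $W$ is an admissible
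series with $\rho=1$. Its support is an interval $(\alpha,\infty)$ with
$\alpha\geq0$. Let $w$ be the function given by Proposition \ref{concave}.

Since $W_{n,m}\subset H^0(Y,\mathcal O(m))$, we have $w(x)\leq ex^q$. If
$0\neq y\in W_{a,b}$ with $a\geq1$, then $W_{ja,m}$ contains $y^jW_{0,m-jb}$. It
follows that $w(x)\geq e(x-b/a)^q$ for $x>b/a$, and so $w(x)\geq e(x-\alpha)^q$.
Put $g=(w/e)^{1/q}$ if $q\geq1$, and $g(x)=x$ if $q=0$. In both cases
$(\alpha,g)$ is a profile and $w=eg^q$.

By (\ref{diff}), the sequence $n^{-q}\,\nabla^th_n(\lfloor yn\rfloor)$ tends to
$eg(y)^q/q!$ for $y>\alpha$ and to $0$ for $0<y<\alpha$. Lemma \ref{sum} now gives
the stated limit.

It remains to identify $\alpha$. We have shown that $f_\I(x)>0$ exactly when
$x>\alpha$. By definition $f_\I$ vanishes below $\alpha_\I$. It is positive above
$\alpha_\I$, because $0\neq y\in(I_a)_b$ implies $y^jR\subset I_{ja}$. Hence
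$\alpha=\alpha_\I$, and Proposition \ref{profile} is proved.

\pf{Theorem \ref{main}}
Since $J\subset\m$, each ideal $I_n:J^\infty$ is saturated with respect to $\m$.
Proposition \ref{profile} therefore applies with $t=1$. It shows that $f(x)$ is a
limit for every $x$, that $f(x)=0$ for $x\leq\alpha$, and that
\[ f(x)=d(d-1)\,e\int_\alpha^xg(y)^{d-2}\,dy\qquad(x>\alpha).\]
The integrand is bounded on bounded sets, so $f$ is locally Lipschitz on $\R$.
The concave function $g$ is locally Lipschitz on $(\alpha,\infty)$, so there $f'$
exists and is locally Lipschitz. Theorem \ref{main} follows.

\section{Variation in the N\'eron--Severi space.}
We next apply the same restriction argument in several directions.

\pf{Theorem \ref{global}}
Choose very ample line bundles $H_1,\ldots,H_\rho$ whose classes generate the
group $N^1(X)$. They need not be independent, so any given very ample $H$ may be
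included among them. We first work on $\R^\rho$. Put
\[ W_{n,\bm}=H^0(X,H^\bm\otimes\fa_n),\qquad h(n,\bm)=\dim_kW_{n,\bm}.\]
This is an admissible series on $X$. Let $U$ be its support, and let $V$ be the
function of Proposition \ref{concave}, extended by zero outside $U$.

Fix $i$. Let $s$ be the generic combination of a basis of $H^0(X,H_i)$, defined
over $K$, and let $Y_i\subset X_K$ be its zero scheme. Let $W^i_{n,\bm}$ be the
image of $W_{n,\bm}\otimes K$ in $H^0(Y_i,H^\bm)$. An element of the kernel of
this restriction has the form $sy$, with $y$ a section of $H^{\bm-\epsilon_i}$.
By Lemma \ref{generic}, $s$ is a non-zero-divisor on $(\mathcal O_X/\fa_n)_K$, so
$y\in W_{n,\bm-\epsilon_i}\otimes K$. Consequently
\begin{equation}\label{partial}
h(n,\bm)-h(n,\bm-\epsilon_i)=\dim_KW^i_{n,\bm}.
\end{equation}

Suppose that $W_{n,\bm}\neq0$. As $h(n,\bm-j\epsilon_i)=0$ for large $j$, equation
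(\ref{partial}) shows that $W^i_{n,\bm-j\epsilon_i}\neq0$ for some $j\geq0$.
Since $Y_i$ is integral, multiplying by sections of $H_i$ gives
$W^i_{n,\bm}\neq0$. Thus $W^i$ is an admissible series on $Y_i$ with the same
support $U$. Let $w_i$ be the function attached to it by Proposition \ref{concave}.

The right side of (\ref{partial}) is $O(n^{r-1})$ as long as $\bm/n$ stays in a
fixed bounded box. For $\bm/n$ and $\bm'/n$ in such a box we therefore have
\begin{equation}\label{lip}
|h(n,\bm)-h(n,\bm')|\leq Cn^{r-1}|\bm-\bm'|.
\end{equation}
We claim that $r!\,h(n,\bm_n)/n^r\to V(\xi)$ whenever $\bm_n/n\to\xi$. This is
known for $\xi\in U$ and is clear for $\xi\notin\overline U$. A boundary point of
the convex set $U$ is a limit of points outside $\overline U$, so the remaining
case follows from (\ref{lip}). The same inequality shows that $V$ is locally
Lipschitz on $\R^\rho$.

For $\xi\in U$ and $\tau>0$, sum (\ref{partial}) in the direction $\epsilon_i$.
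Dominated convergence gives
\[ V(\xi+\tau\epsilon_i)-V(\xi)=r\int_0^\tau w_i(\xi+u\epsilon_i)\,du.\]
Hence $\partial_iV=rw_i$ on $U$. By Proposition \ref{concave}, all these partial
derivatives are locally Lipschitz, and for $r\geq2$ their $(r-1)$-th roots are
concave.

We still have to descend to $N^1(X)_\R$. By Fujita's vanishing theorem
\cite{Fuj}, for large $b$ the bundle $H_1^b\otimes P$ has no higher cohomology for
any numerically trivial $P$. Its Euler characteristic does not depend on $P$
\cite{Kl}. Both statements may be checked on the projective scheme $X_{\bar k}$.
So we can fix $b$ such that every $H_1^b\otimes P$ has a nonzero section.
Multiplying by such sections for $P$ and $P^{-1}$ gives
\[ h(n,\bm-b\epsilon_1)\leq h^0(X,H^\bm\otimes P\otimes\fa_n)
\leq h(n,\bm+b\epsilon_1).\]
Now suppose that $[L_n]/n\to\xi$, and let $\tilde\xi\in\R^\rho$ be any lift of
$\xi$. Since $\Z^\rho\to N^1(X)$ is a split surjection, we can choose $\bm_n$ with
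$H^{\bm_n}$ numerically equivalent to $L_n$ and $\bm_n/n\to\tilde\xi$. The last
inequality then shows that $r!\,h^0(X,L_n\otimes\fa_n)/n^r\to V(\tilde\xi)$. In
particular $V(\tilde\xi)$ depends only on $\xi$, and Theorem \ref{global} is
proved.

\begin{rem}
Let $v$ be a nontrivial real valuation of $k(X)$ which is trivial on $k$, and
take $\fa_n=\{v\geq n\}$. For $\tau>0$, the sections of $L^m$ with $v\geq\tau m$
form a graded series of volume $\tau^rV([L]/\tau)$. Wherever this volume is
positive, it therefore has a locally Lipschitz derivative in $\tau$. The valuation
need not be divisorial or quasi-monomial.
\end{rem}

\section{Filtrations with a prescribed density function.}
In this section $k$ is infinite. We fix a Noether normalisation
$A=k[x_0,\ldots,x_{d-1}]\subset R$ generated by linear forms. The rank of $R$
over $A$ is $e$.

\subsection{Construction of the ideals.}
Fix $1\leq t\leq d-1$ and put $q=d-1-t$. Let $\alpha\geq0$, let
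$b:[\alpha,\infty)\to[0,\alpha]$ be a non-increasing function, and put
$g(x)=x-b(x)$. For the moment $b$ need not be convex; the formula defining
$\Phi_{t,\alpha,g}$ still makes sense.
\begin{defn}
Put $E_0=A$. For $n\geq1$, let $E_n\subset A$ be the span of the monomials
$x_0^{a_0}\cdots x_{d-1}^{a_{d-1}}$ for which $\mu=a_0+\cdots+a_q$ satisfies
\[ \mu\geq\alpha n\qquad\mbox{and}\qquad a_0\geq n\,b(\mu/n).\]
\end{defn}
These conditions say that $(\mu,a_0)\in nG$, where $G\subset\R_{\geq0}^2$ is the
epigraph of $b$. The set $G$ is stable under adding $\R_{\geq0}^2$. Hence the
$E_n$ form a decreasing sequence of nonzero ideals, generated by monomials in
$x_0,\ldots,x_q$. If $b$ is convex then $G$ is convex, and $(E_n)$ is a filtration.
\begin{lemma}\label{monomial}
If $m_n/n\to x$, then $d!\,\dim(E_n)_{m_n}/n^{d-1}\to\Phi_{t,\alpha,g}(x)$.
\end{lemma}
\pf{Lemma \ref{monomial}}
The number $\nabla^t\dim(E_n)_m$ counts the monomials of degree $m$ in
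$x_0,\ldots,x_q$ which lie in $E_n$. There are none if $m<\alpha n$. Otherwise
they are those with $a_1+\cdots+a_q\leq n\,g(m/n)$, and since $0\leq g(x)\leq x$
there are
\[ \binom{\lfloor n\,g(m/n)\rfloor+q}{q}\]
of them. The function $g$ is continuous almost everywhere, so Lemma \ref{sum}
applies and gives Lemma \ref{monomial}.

\medskip
The next lemma carries these ideals from $A$ to $R$. It does not require $R$ to
be a domain.
\begin{lemma}\label{transfer}
Let $N\subset R$ be a homogeneous ideal of rank $e'$ over $A$, and put
$e''=e-e'$. There are constants $c$ and $C$ with the following property. Let
$B\subset E$ be ideals of $A$ generated by monomials not involving $x_{d-1}$, and
let $I=(BR+EN):\m^\infty$. Then for all $m\geq0$,
\begin{align*}
\dim I_m&\geq e'\dim E_{m-c}+e''\dim B_{m-c},\\
\dim I_m&\leq e'\dim E_{m+c}+e''\dim B_{m+c}+C(m+1)^{d-2},
\end{align*}
where the subscripts denote graded pieces.
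\end{lemma}
\pf{Lemma \ref{transfer}}
Choose graded free $A$-submodules $F'\subset N$ and $F=F'\oplus F''\subset R$ of
ranks $e'$ and $e$. There is a nonzero homogeneous $z\in A$ with $zN\subset F'$
and $zR\subset F$. Put $M=EF'\oplus BF''$. Then $M\subset I$ and
$z(BR+EN)\subset M$.

If $y\in I$, then $x_{d-1}^jzy\in M$ for some $j$. As $x_{d-1}$ is a
non-zero-divisor on $F/M$, it follows that $zy\in M$. So multiplication by $z$
maps $I$ to $M$. Its kernel lies in the module $0:_Rz$, which has dimension at most
$d-1$. The Hilbert function of an ideal of $A$ is non-decreasing, so both
inequalities hold once $c$ exceeds the degrees of $z$ and of a basis of $F$.
Lemma \ref{transfer} is proved.

\subsection{The case of a domain.}
\mbox{}
\pf{Theorem \ref{char}}
Part (1) is Proposition \ref{profile}. For part (2), let $(\alpha,g)$ be a profile.
The function $b(x)=x-g(x)$ is convex on $(\alpha,\infty)$ with values in
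$[0,\alpha]$. It is therefore non-increasing, and it extends continuously to
$\alpha$. The corresponding ideals $E_n$ form a filtration of $A$, so the ideals
\[ I_n=E_nR:\m^\infty\]
form a filtration of $R$ of depth at least $1$. By Lemma \ref{monomial}, and Lemma
\ref{transfer} with $N=R$ and $B=0$, its density function is $e\,\Phi_{t,\alpha,g}$.

If $R$ is Cohen--Macaulay, it is free over $A$. The $t$ variables
$x_{q+1},\ldots,x_{d-1}$ then form a regular sequence on each nonzero quotient
$R/E_nR$. Hence $I_n=E_nR$, and the filtration has depth at least $t$. Theorem
\ref{char} is proved.

\begin{rem}
Let $d\geq3$, $t=1$ and $\alpha=1$. Enumerate the rational numbers greater than
$1$ as $c_1,c_2,\ldots$, and take
\[ g(x)=x-\sum_{j\geq1}2^{-j-1}\max(1-x/c_j,\,0).\]
The resulting density function has a corner at $1$, and it has no second
derivative at any $c_j$. So the conclusion of Theorem \ref{main} cannot be
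improved in any domain of dimension at least $3$ over an infinite field.
\end{rem}

\subsection{The case of an arbitrary algebra.}
\mbox{}
\pf{Theorem \ref{rings}}
Suppose first that every $R_{\p_i}$ is a field, and let $(I_n)$ be a filtration by
ideals saturated with respect to $\m$. Let $I_n^i$ be the $\m$-saturation of the
image of $I_n$ in the domain $R/\p_i$. The kernel of $R\to\bigoplus R/\p_i$ has
dimension less than $d$, so
\[ \dim(I_n)_m\leq\sum_i\dim(I_n^i)_m+O(m^{d-2}),\]
uniformly in $n$.

Since $\p_iR_{\p_i}=0$, there is a homogeneous $z_i\notin\p_i$ with $z_i\p_i=0$.
It lies in $\p_j$ for all $j\neq i$. The map $\bigoplus R/\p_i\to R$ given by
$(y_i)\mapsto\sum z_iy_i$ is thus well defined and injective. It sends each $I_n^i$
into $I_n$, because $I_n$ is saturated. Hence
\[ \dim(I_n)_m\geq\sum_i\dim(I_n^i)_{m-\deg z_i}.\]
If $I_1\subset\p_i$ then $I_n^i=0$ for all $n\geq1$. Otherwise Proposition
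\ref{profile} applies to $(I_n^i)$ with $t=1$. The density function of $(I_n)$ is
therefore a sum of at most $s$ functions of the kind described in Theorem
\ref{main}. This proves (1).

Suppose now that some $R_{\p_i}$ is not a field. Then $\p_i$ is an associated prime
of the nilradical, so there is a homogeneous nilpotent element $y$ with annihilator
$\p_i$. As $y\in\p_i$, the ideal $N=yR$ satisfies $N^2=0$. Its rank $e'$ over $A$ is
positive.

Take $t=1$ and $\alpha=1$. Choose a non-increasing function $b:[1,\infty)\to[0,1]$
which vanishes on $[2,\infty)$ and jumps at every rational point of $(1,2)$. We
check that the corresponding ideals satisfy
\begin{equation}\label{module}
x_0^{2j}E_n\subset E_{n+j}\qquad(n,j\geq0).
\end{equation}
This is clear for $n=0$. For $n\geq1$, let $(\mu,a_0)$ come from a monomial of
$E_n$, and put $x'=(\mu+2j)/(n+j)$. Then $x'\geq\min(\mu/n,2)\geq1$, so
$b(x')\leq b(\mu/n)\leq1$. It follows that $(n+j)\,b(x')\leq a_0+2j$, as required.

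By (\ref{module}) and the equality $N^2=0$, the ideals $x_0^{2n}R+E_nN$ form a
filtration of $R$. Apply Lemma \ref{transfer} with $B=(x_0^{2n})$ and $E=E_n$,
together with Lemma \ref{monomial}. On $(1,2)$ the ideal $B$ contributes nothing,
and the density function of the saturation is
\[ d(d-1)\,e'\int_1^x\big(u-b(u)\big)^{d-2}\,du.\]
Since $d\geq3$, its left and right derivatives differ at every jump of $b$. This
proves (2), and with it Theorem \ref{rings}.

\begin{rem}
Theorem \ref{char} places no condition on the heights of the ideals. We do not
know which profiles arise from saturated filtrations whose ideals have a
prescribed height $h$ with $2\leq h\leq d-2$.
\end{rem}

\end{document}
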